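\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}{\underline e}
\newcommand{\up}{\overline e}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\title{Stationary Many-Sources Large Deviations for Max-Weight Scheduling Beyond the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subramanian, Javidi and Kittipiyakul obtained a many-sources large deviations principle (LDP) for the stationary workload of a work-conserving max-weight scheduler on a simplex, and asked whether it extends to all compact, convex and coordinate-convex rate regions. For averages of independent sources with \emph{i.i.d.} increments, we prove the LDP at every stable load in two settings: two queues with an arbitrary region, with or without the work-conserving modification; and unmodified max-weight with any number of queues and any rational polytope. The unrestricted question has a negative answer: we construct a region on which, with scaled Poisson sources, no LDP holds.

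The rate function is characterized by balance equations. It can differ from the least cost of filling an empty system, even on a simplex. For arrivals that are dependent in time, we remove the mixing condition of the earlier theorem and extend it to every region below an explicit load.
\end{abstract}

\section{Introduction}

A max-weight scheduler serves $K$ queues by choosing, from a rate region $\RR$, a service vector whose inner product with the workload is largest. When each queue carries the average of $L$ sources, the probability of buffer overflow is governed by the large deviations of the stationary workload $\W^L$ as $L\to\infty$.

Subramanian, Javidi and Kittipiyakul \cite{SJK} studied this regime. Their finite-horizon results allow general regions. Their stationary result \cite[Thm.~3]{SJK} has three restrictions: the region is a simplex, the scheduler is a work-conserving modification of max-weight, and the arrival rate function satisfies a mixing condition. They leave general regions as an open problem.

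The obstacle is that a stable max-weight system fed at exactly its mean rate need not empty. It can settle on one of many invariant sets, and the stationary law then depends on rare transitions between these sets. We obtain the following results.
\begin{enumerate}
\item For the work-conserving scheduler the mixing condition is unnecessary, and the LDP holds on every region below an explicit load. On a simplex with equal capacities this covers all stable loads (Theorem~\ref{t1}).
\item With \emph{i.i.d.} increments, the LDP holds at all stable loads for every planar region under either scheduler. Under unmodified max-weight it holds for every lattice polytope in every dimension, which includes input-queued switches and all other single-hop systems with integer schedules (Theorem~\ref{t2}).
\item There is a region for which the LDP fails under both schedulers (Theorem~\ref{t3}).
\end{enumerate}
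We also show that the rate function in \cite[Thm.~3]{SJK} can be incorrect when the capacities of the simplex are unequal (Proposition~\ref{p1}).

Section~\ref{s2} reviews earlier work, and Sections~\ref{s3} and~\ref{s4} give the model and the tools. The theorems are stated in Section~\ref{s5}. The LDPs are proved in Section~\ref{s6} and the two examples are treated in Section~\ref{s7}. Section~\ref{s8} lists what remains open. The longer proofs are in the appendices.

We use the following notation. The Euclidean norm is $|\cdot|$. Vector inequalities, strict or not, apply to every coordinate, and $\one$ is the all-ones vector. For a map $F$, the cluster set ${}^wF$ consists of the limits of $F(w_m)$ along sequences $w_m\to w$. The graph of $w\mapsto{}^wF$ is the closure of the graph of $F$. For events $E$ depending on $L$, we write $\lo(E)$ and $\up(E)$ for the lower and upper limits of $L^{-1}\log\PP(E)$.

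\section{Related Work}\label{s2}

The many-sources sample-path framework is due to Wischik \cite{Wis}. Max-weight on general convex regions was analyzed by Subramanian \cite{Sub} in the large-buffer regime, which is a different scaling. To our knowledge, \cite{SJK} has remained the strongest stationary result for max-weight with many sources. All references to it are to the arXiv version.

With \emph{i.i.d.} increments the workload is a small random perturbation of a dynamical system. Freidlin and Wentzell \cite{FW} found the LDP for invariant measures of diffusions with finitely many classes of limit sets, and Kifer \cite{Kif} gave a discrete-time version. Puhalskii \cite{Puh} identifies subsequential rate functions by balancing probability fluxes across cuts, and we take that idea from him. His theorem assumes a locally finite set of equilibria and an LDP that is stable under perturbation of the initial state. Here the dynamics is discontinuous and the limit sets can form continua.

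Our uniqueness argument in the plane follows Mather \cite{Mat} and Fathi, Figalli and Rifford \cite{FFR}, who combine a quadratic estimate on the Aubry set with a Sard-type lemma. In higher dimensions that lemma is false, and for polytopes we replace it by an argument about minimal sets.

The counterexample uses a fractal arc, as do Whitney's example \cite{Whi} and the examples of Mather and Fathi discussed in \cite{FFR}. Motion along the arc is produced by a flashing ratchet, a mechanism familiar in physics \cite{Rei}. Non-convergence in a related vanishing-viscosity problem was found recently; see \cite{MNT} and the references there.

\section{Problem Formulation}\label{s3}

We use the model of \cite{SJK}, with time running forward. The region $\RR\subset\R_+^K$ is compact, convex and coordinate-convex; the last term means that $0\le r'\le r\in\RR$ implies $r'\in\RR$. The capacities $C^k=\max_{r\in\RR}r^k$ are positive, with minimum $\underline C$ and maximum $\overline C$. The mean arrival vector $\mu$ is always assumed \emph{stable}: $\mu<r$ for some $r\in\RR$.

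In slot $n$ the residual work $Z_n$ and the arrivals $A_n\in\R_+^K$ make up the workload $W_n$, which is then served:
\begin{equation}\label{dyn}
W_n=Z_n+A_n,\qquad Z_{n+1}=F(W_n).
\end{equation}
Let $H(w)\in\arg\max_{r\in\RR}\langle w,r\rangle$ be any Borel selection that is quasi-continuous, as in \cite{SJK}; this term is recalled below. There are two schedulers.
\begin{itemize}
\item \emph{Max-weight} (MW): $F(w)=[w-H(w)]^+$.
\item \emph{Work-conserving max-weight} (WC): $F(w)=w-\mathrm{Proj}_\RR(w)$ if $w$ lies in the box $\prod_k[0,C^k)$, and $F(w)=[w-H(w)]^+$ otherwise.
\end{itemize}
The projection is Euclidean. Coordinate-convexity gives $\mathrm{Proj}_\RR(w)\le w$, so $0\le F(w)\le w$ in both cases.

For $a=(a_0,a_{-1},\dots)$, let $G_t(a)$ be the value of $W_0$ when $Z_{1-t}=0$. It depends only on $a|_t=(a_0,\dots,a_{1-t})$. Put $G=\lim_tG_t$ where the limit exists. The stationary workload of the $L$th system is $\W^L=G(A^L)$. Its existence is part of our conclusions. We often omit the superscript $L$.

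\section{Background and Preliminaries}\label{s4}

\subsection{Properties of the Schedulers}

The selection $H$ is \emph{quasi-continuous} if every $w$ is a limit of continuity points $w_m$ of $H$ with $H(w_m)\to H(w)$. Call $w>0$ \emph{regular} if its maximizer is unique. Regular points are dense, since the support function of $\RR$ is differentiable almost everywhere, and $H$ is continuous at them. Quasi-continuity is therefore equivalent to the following:
\begin{equation}\label{qc}
\text{every $w$ is a limit of regular points $w_m$ with $H(w_m)\to H(w)$.}
\end{equation}
Choosing the lexicographically smallest limit of maximizers at nearby regular points gives one admissible $H$.

\begin{lem}\label{basic}
Let $\kappa=\underline C^2/\overline C$.
\begin{enumerate}
\item[(a)] Under WC, $|F(w)|_1\le(|w|_1-\kappa)^+$ for all $w$.
\item[(b)] Under either scheduler there are $\epsilon>0$ and $c_0\ge|\mu|$ such that $|z+\mu|\le\max\{c_0,|w|-\epsilon\}$ whenever $z\in{}^wF$.
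\item[(c)] Under either scheduler, every bounded set is mapped to $\{0\}$ by some iterate of $F$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aA}. Part (b) is the usual quadratic drift estimate for max-weight \cite{TE}.
\end{IEEEproof}

A \emph{trajectory} is a sequence with $z_{i+1}=F(z_i+a_i)$ and $z_0,a_i\in\R_+^K$. We call $(z_0,a_0,\dots,a_{n-1})$ its \emph{input} and write $z_n=\Psi_n(z_0,a_0,\dots,a_{n-1})$.

\begin{lem}\label{steer}
For every input $(z_0,a)$ there are $a^m\to a$ such that $\Psi_n(z_0,a^m)\to\Psi_n(z_0,a)$ and $\Psi_n$ is jointly continuous at each $(z_0,a^m)$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aA}. This is a version of \cite[Lemmas~2 and~3]{SJK} for a fixed selection and an arbitrary initial state.
\end{IEEEproof}

\subsection{Results from the Literature}

A sequence $X^L$ satisfies an LDP with lower semicontinuous rate function $I$ if $\lo(X^L\in O)\ge-\inf_OI$ for open $O$ and $\up(X^L\in B)\le-\inf_BI$ for closed $B$. The rate function is unique. It is \emph{good} if its level sets are compact.

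\begin{fact}[{\cite[Secs.~4.1--4.2]{DZ}}]\label{ld}
In Euclidean spaces, every exponentially tight sequence has a subsequence that satisfies an LDP with a good rate function. If two independent sequences satisfy LDPs with good rate functions, so does the pair, and the rate functions add. A continuous map $f$ carries an LDP with good rate function $I$ to one with good rate function $y\mapsto\inf_{f^{-1}(y)}I$.
\end{fact}

\begin{fact}[Assouad \cite{Ass}]\label{ass}
There are $d\in\mathbb N$, constants $0<\alpha\le\beta$ and a map $\gamma:[0,1]\to\R^d$ such that
$\alpha|s-t|^{1/2}\le|\gamma(s)-\gamma(t)|\le\beta|s-t|^{1/2}$ for all $s,t$.
\end{fact}

\section{Assumptions and Overview of the Results}\label{s5}

\subsection{The Arrival Processes}

Let $\D_\mu$ be the set of sequences $a=(a_0,a_{-1},\dots)$ in $\R_+^K$ with $t^{-1}\sum_{i<t}a_{-i}\to\mu$. Give it the metric $\sup_{t\ge1}t^{-1}|\sum_{i<t}(a_{-i}-a'_{-i})|_\infty$. The next two assumptions are Assumptions~1 and~2 of \cite{SJK}. Their third assumption, the mixing condition, is not used here.

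\begin{assumption}\label{A1}
$A^L$ satisfies an LDP in $\D_\mu$ with good rate function $I^\sharp(a)=\sup_tI_t^\sharp(a|_t)$, where $A^L|_t$ satisfies an LDP with rate function $I_t^\sharp$.
\end{assumption}

\begin{assumption}\label{A2}
Each $I_t^\sharp:\R_+^{Kt}\to[0,\infty]$ is continuous.
\end{assumption}

For results at arbitrary stable loads we use the classical model with \emph{i.i.d.} increments.

\begin{assumption}\label{A3}
$A_n^L=L^{-1}\sum_{l=1}^L\xi_{n,l}$ for $n\in\Z$, where the $\xi_{n,l}$ are independent copies of a vector $\xi\ge0$ with mean $\mu$. The coordinates of $\xi$ are independent. Each has an atom at $0$, unbounded support, and a finite exponential moment of some positive order.
\end{assumption}

Poisson sources and the compound Poisson sources of \cite{SJK} are examples. By Cram\'er's theorem, $A_n^L$ satisfies an LDP with good rate function $\ell(a)=\sum_k\Lambda_k^*(a^k)$, where $\Lambda_k^*(x)=\sup_\theta\{\theta x-\log\EE e^{\theta\xi^k}\}$. The conditions on the support say exactly that $\ell$ is finite on $\R_+^K$. It is then continuous there, and it vanishes only at $\mu$. Since the variances are positive, there are $c<\infty$ and $0<\rho_0<\min_k\mu^k$ with
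\begin{equation}\label{quad}
\ell(\mu+h)\le c|h|^2\qquad(|h|\le\rho_0).
\end{equation}

\subsection{Main Results}

\begin{thm}\label{t1}
Consider WC on any region, with $|\mu|_1<\underline C^2/\overline C$. Under Assumptions~\ref{A1} and~\ref{A2}, the map $G$ is defined on all of $\D_\mu$, and $\W^L$ satisfies an LDP with good rate function
\begin{equation}\label{J1}
J(b)=\inf\{I^\sharp(a):a\in\D_\mu,\ b\in{}^aG\}.
\end{equation}
\end{thm}

For a simplex with equal capacities the load condition is just stability, so we recover \cite[Thm.~3]{SJK} in that case without the mixing condition.

The next theorem needs some definitions. A \emph{mean orbit} is a sequence in $\R_+^K$ with $z_{n+1}\in{}^{z_n+\mu}F$. Let $\M$ be the closure of the set of subsequential limits, as $n\to\infty$, of mean orbits. By Lemma~\ref{basic}(b), $\M$ is nonempty and compact.

The \emph{cost} of a trajectory of length $n\ge1$ is $\sum_{i<n}\ell(a_i)$. Let $Q_\rho(z,y)$ be the infimum of the costs of trajectories, of any length $n\ge1$, such that
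\[
|z_0-z|<\rho,\qquad|a_0-\mu|<\rho,\qquad|z_n-y|<\rho.
\]
Put $Q=\lim_{\rho\downarrow0}Q_\rho$. For a function $V$ and sets $M,Y$, put
\[
\Phi_V(M,Y)=\inf_{z\in M,\ y\in Y}\{V(z)+Q(z,y)\}.
\]

\begin{defn}
A good rate function $V$ on $\R_+^K$ with $\min V=0$ is \emph{balanced} if
\begin{enumerate}
\item[(B1)] $V(F(z+a))\le V(z)+\ell(a)$ for all $z,a\ge0$;
\item[(B2)] $V(y)=\Phi_V(\M,\{y\})$ for all $y\ge0$;
\item[(B3)] $\Phi_V(M_1,M_2)=\Phi_V(M_2,M_1)$ for every partition of $\M$ into two nonempty compact sets.
\end{enumerate}
\end{defn}

We call $\RR$ a \emph{lattice polytope} if it is a polytope with vertices in $\Delta=\prod_k\delta_k\Z$ for some $\delta_k>0$. All polytopes with rational vertices qualify, and so do all simplices $\{r\ge0:\sum_kr^k/C^k\le1\}$.

\begin{thm}\label{t2}
Let Assumption~\ref{A3} hold, with any stable $\mu$ and either scheduler. For large $L$, $\W^L$ exists almost surely. Every subsequence of $(\W^L)$ has a further subsequence that satisfies an LDP with the finite good rate function
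\begin{equation}\label{J2}
J(b)=\min_{0\le z\le b}\{V(z)+\ell(b-z)\}
\end{equation}
for some balanced $V$. Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(a)] $K\le2$;
\item[(b)] the scheduler is MW and $\RR$ is a lattice polytope;
\item[(c)] $\M$ has zero two-dimensional Hausdorff measure.
\end{enumerate}
Then there is exactly one balanced function, and the whole sequence $\W^L$ satisfies the LDP with rate function \eqref{J2}.
\end{thm}

If $\M=\{0\}$, then (c) applies and (B2) gives $V=Q(0,\cdot)$, the least cost of filling an empty system. Some hypothesis such as (a)--(c) is necessary.

\begin{thm}\label{t3}
There are $K$, a compact, convex and coordinate-convex $\RR\subset\R_+^K$, and scaled Poisson sources satisfying Assumption~\ref{A3} with stable mean, such that $\W^L$ satisfies no LDP. This holds for both schedulers and every admissible $H$.
\end{thm}

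By \cite[Prop.~1]{SJK}, these sources satisfy all three assumptions of \cite{SJK}.

\section{Analysis: LDPs for the Stationary Workload}\label{s6}

\subsection{Dependent Arrivals}

\begin{lem}\label{window}
Under the hypotheses of Theorem~\ref{t1} there are open sets $\mathcal N_1\subset\mathcal N_2\subset\cdots$ with union $\D_\mu$ such that $G_T=G_t$ on $\mathcal N_t$ for all $T\ge t$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aA}. As in \cite{SJK,Wis}, the total work is compared with a single queue.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{window}, $G$ exists and is locally bounded. Hence $\{(a,b):I^\sharp(a)\le v,\ b\in{}^aG\}$ is compact for each finite $v$, and $J$ is good. If $B$ is closed and $a$ lies in the closure of $G^{-1}(B)$, local boundedness gives a point of ${}^aG\cap B$. This proves the upper bound.

For the lower bound let $O$ be open, $b\in O\cap{}^aG$ and $v=I^\sharp(a)<\infty$. The compact set $\{I^\sharp\le v+1\}$ lies in some $\mathcal N_t$. Thus $\up(A^L\notin\mathcal N_t)\le-v-1$, and $b$ is a cluster value of $G_t$ at $a|_t$. Lemma~\ref{steer} gives continuity points $x^m\to a|_t$ of $G_t$ with $G_t(x^m)\in O$. Therefore
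\[
\lo(G_t(A^L)\in O)\ge-\lim_mI_t^\sharp(x^m)=-I_t^\sharp(a|_t)\ge-v.
\]
Since $\PP(\W^L\in O)\ge\PP(G_t(A^L)\in O)-\PP(A^L\notin\mathcal N_t)$, we get $\lo(\W^L\in O)\ge-v$.
\end{IEEEproof}

\subsection{I.I.D. Increments: Subsequential Limits}

Assumption~\ref{A3} is in force from now on.

\begin{lem}\label{stat}
For large $L$ and each $n$, the value of $Z_n$ in the system started empty at time $-T$ is almost surely constant for large $T$. The limits form a stationary solution of \eqref{dyn} in which $Z_n$ is independent of $(A_m)_{m\ge n}$. The sequence $Z_0^L$ is exponentially tight.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aB}.
\end{IEEEproof}

Fix a subsequence along which $Z_0^L$ satisfies an LDP with good rate function $V$. In this subsection all limits in $L$ are taken along it. By Fact~\ref{ld}, the input $(Z_0,A_0,\dots,A_{n-1})$ satisfies an LDP with rate function
\begin{equation}\label{input}
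V(z_0)+\sum_{i<n}\ell(a_i).
\end{equation}
Say that slot $n$ is \emph{$\rho$-close} to a set $M$ if $\dist(Z_n,M)<\rho$ and $|A_n-\mu|<\rho$. Define the events
\begin{align*}
E_n^\rho(M,Y)&=\{\text{slot $0$ is $\rho$-close to $M$, and }\dist(Z_n,Y)<\rho\},\\
D_N^\rho&=\{\text{none of the slots $0,\dots,N-1$ is $\rho$-close to $\M$}\}.
\end{align*}

\begin{lem}\label{est}
For nonempty compact $M,Y\subset\R_+^K$:
\begin{enumerate}
\item[(a)] $\sup_{n\ge1}\lo(E_n^\rho(M,Y))\ge-\Phi_V(M,Y)$ for every $\rho>0$;
\item[(b)] $\lim_{\rho\downarrow0}\sup_{n\ge1}\up(E_n^\rho(M,Y))\le-\Phi_V(M,Y)$;
\item[(c)] $\lim_{N\to\infty}\up(D_N^\rho)=-\infty$ for every $\rho>0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aB}.
\end{IEEEproof}

\begin{lem}\label{bal}
$V$ is balanced.
\end{lem}
\begin{IEEEproof}
Let $O$ be an open ball centered at $F(z+a)$. Stationarity, Lemma~\ref{steer} and \eqref{input} give
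\[
-\inf_{\overline O}V\ge\lo(Z_1\in O)\ge-V(z)-\ell(a).
\]
Shrinking $O$ proves (B1).

By stationarity, for all $n,N\ge1$,
\[
\PP(E_n^\rho(\M,\{y\}))\le\PP(|Z_0-y|<\rho)\le\sum_{m=1}^N\PP(E_m^\rho(\M,\{y\}))+\PP(D_N^\rho).
\]
Both exponents of the middle term tend to $-V(y)$ as $\rho\downarrow0$. Lemma~\ref{est} now gives (B2).

For (B3) take $\rho<\dist(M_1,M_2)/2$, and give a slot the label $i$ if it is $\rho$-close to $M_i$. A \emph{switch} starts at a labelled slot if the next labelled slot has the other label. Switches $1\to2$ and $2\to1$ alternate, so the numbers of them starting in any interval differ by at most one. By stationarity they have the same probability $\phi$ of starting at slot $0$. If slot $0$ has label $1$ and slot $n$ has label $2$, a switch $1\to2$ starts in $[0,n)$. Hence
\[
\frac1n\,\PP(E_n^\rho(M_1,M_2))\,\PP(|A_n-\mu|<\rho)\le\phi\le\sum_{m=1}^N\PP(E_m^\rho(M_2,M_1))+\PP(D_N^\rho).
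\]
The factor $\PP(|A_n-\mu|<\rho)$ tends to $1$. Lemma~\ref{est} yields $\Phi_V(M_2,M_1)\le\Phi_V(M_1,M_2)$, and symmetry gives equality.
\end{IEEEproof}

\subsection{I.I.D. Increments: Uniqueness}

\begin{lem}\label{flat}
Let $V$ be balanced.
\begin{enumerate}
\item[(a)] If $z,y\ge0$, $z'\in{}^{z+\mu}F$ and $|y-z|<\rho_0$, then $V(z')$ is finite and $V(z')\le V(y)+c|y-z|^2$.
\item[(b)] $V$ is finite on $\M$, and $|V(y)-V(z)|\le c|y-z|^2$ for $y,z\in\M$ with $|y-z|<\rho_0$.
\item[(c)] Through each point of $\M$ passes a mean orbit $(z_n)_{n\in\Z}$ in $\M$ on which $V$ is constant.
\item[(d)] $Q$ is finite on $\M\times\M$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(a) Starting from a zero of $V$, Lemma~\ref{basic}(c) and (B1) show that $V(0)<\infty$. Take $w_m\to z+\mu$ with $F(w_m)\to z'$. Then $V(F(w_m))\le V(0)+\ell(w_m)$. For large $m$ we have $w_m>y$, so also $V(F(w_m))\le V(y)+\ell(w_m-y)$. Now use lower semicontinuity and \eqref{quad}.

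(b) By (a), $V$ decreases along a mean orbit $(z_n)$ to a finite limit $v$. Let $z$ be a subsequential limit of the orbit and let $|y-z|<\rho_0$. Along the subsequence, eventually $v\le V(z_{n+1})\le V(y)+c|y-z_n|^2$. Thus
\begin{equation}\label{fl}
V(z)\le v\le V(y)+c|y-z|^2.
\end{equation}
In particular $V(z)=v$. By lower semicontinuity, the inequality between the outer terms extends to all $z\in\M$. This gives (b).

(c) Let $z$ be a subsequential limit of a mean orbit. A diagonal limit of shifts of that orbit is a two-sided mean orbit through $z$. All its points are subsequential limits of the original orbit, so $V=v$ on it. For general $z\in\M$, take a further diagonal limit and use (b).

(d) By (c), each $y\in\M$ is the limit of $F(w_m)$ for a bounded sequence $w_m$. From $z$, use the arrival $\mu$, then zero arrivals until the system is empty, and then the arrival $w_m$. The costs are bounded in $m$.
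\end{IEEEproof}

The next two lemmas show that the difference of two balanced functions takes few values on $\M$. The first is a special case of Ferry's lemma; see \cite{FFR}.

\begin{lem}\label{sard}
Let $M\subset\R^K$ be compact, and let $f:M\to\R$ satisfy $|f(x)-f(y)|\le c'|x-y|^2$ whenever $|x-y|<\rho_0$. If $K\le2$, or if $M$ has zero two-dimensional Hausdorff measure, then $f(M)$ is Lebesgue-null.
\end{lem}

\begin{lem}\label{latt}
For MW on a lattice polytope, $V(\M)$ is countable for every balanced $V$.
\end{lem}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{aC}. The idea for Lemma~\ref{latt} is that, on a minimal set of mean orbits, each queue either empties at bounded intervals or follows a rotation modulo the lattice.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t2}]
The assertions on existence and subsequences follow from Lemmas~\ref{stat} and~\ref{bal} and Fact~\ref{ld}, because $\W^L=Z_0+A_0$. Moreover $J(b)\le V(0)+\ell(b)<\infty$.

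Assume (a), (b) or (c). Let $V_1,V_2$ be balanced and put $f=V_1-V_2$ on $\M$. By Lemmas~\ref{flat}--\ref{latt}, $f$ is continuous and $f(\M)$ is a compact null set.

Suppose that $f$ is not constant. Then there are $u<v$ such that $M_1=\{f\le u\}$ and $M_2=\{f\ge v\}$ partition $\M$ into nonempty compact sets. Applying (B3) to both functions gives
\begin{align*}
\Phi_{V_1}(M_1,M_2)&\le\Phi_{V_2}(M_1,M_2)+u=\Phi_{V_2}(M_2,M_1)+u\\
&\le\Phi_{V_1}(M_2,M_1)+u-v=\Phi_{V_1}(M_1,M_2)+u-v.
\end{align*}
All terms are finite by Lemma~\ref{flat}, so this is impossible.

Hence $f$ is constant. By (B2), $V_1$ and $V_2$ differ everywhere by that constant, which is zero because both have minimum zero. All subsequential rate functions therefore coincide, and the LDP bounds hold along the whole sequence.
\end{IEEEproof}

\section{I.I.D. Increments: Two Examples}\label{s7}

\subsection{A Simplex That Does Not Drain}

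\begin{prop}\label{p1}
Consider WC on $\RR=\{r\in\R_+^2:r^1+r^2/800\le1\}$, with Poisson sources of mean $\mu=(1/4,1/4)$. The rate function of $\W^L$ is positive at $\mu$, whereas \eqref{J1} vanishes at $\mu$.
\end{prop}
\begin{IEEEproof}
The constant sequence $\mu$ has zero cost and workload $\mu$, which gives the second claim.

Along a mean orbit put $w=z+\mu$, so that $w^2\ge1/4$. Outside the box, queue $1$ is served only if $w^1\ge800w^2\ge200$. If $w^1>1$ at some time, then $w^1$ grows to at least $200$, and afterwards $z^1\ge199$ forever. If $w^1\le1$ at all times, each slot either is a projection or serves queue $2$ with $w^2\ge800$. Each slot then clears the system or lowers $w^1+w^2/800$ by one, so eventually $z=0$. Thus $\M=\{0\}\cup M'$ with $M'\subset\{z^1\ge199\}$.

Here $\Lambda^*(x)=x\log(4x)-x+1/4$. The arrivals $\mu,(2,1/4),\mu,\mu,\dots$ lead from $0$ towards $M'$, so $\Phi_V(\{0\},M')\le V(0)+\Lambda^*(2)$.

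Now take a trajectory from near $M'$ to near $0$. For $j=1,\dots,99$, consider the slot whose service first takes $z^1$ below $j$. In that slot $j\le w^1<j+1$, so these slots are distinct and $w$ is outside the box. Queue $1$ is served, so $a^2\le w^2\le w^1/800<1/8$. Hence $\Phi_V(M',\{0\})\ge99\Lambda^*(1/8)$, and (B3) gives
\[
V(0)\ge99\Lambda^*(1/8)-\Lambda^*(2)>1.
\]
Since $\ell(\mu-z)>0$ for $z\ne0$, Theorem~\ref{t2}(a) gives $J(\mu)>0$.
\end{IEEEproof}

So \cite[Thm.~3]{SJK} does not hold as stated for all simplices. Its proof treats $\sum_kW^k/C^k$ as a single work-conserving queue. This is valid for equal capacities, but with unequal capacities WC can waste service outside the box.

\subsection{A Rate Region with No LDP}

We build a region in which the workload moves along a fractal arc, in a direction determined by the size of the noise.

Take $\gamma$ from Fact~\ref{ass}, translated and scaled so that $\gamma(0)=0$ and $\beta=1/10$. Fix an even $q$ with $\alpha\sqrt{q-1}\ge2\beta$. For $j\ge1$ and $i\in\Z_q$ put
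\begin{gather*}
N_j=100q\,4^{j^2},\qquad h_j=\sqrt{q/N_j}=2^{-j^2}/10,\\
S_{i,j}=\{m/N_j:0\le m\le N_j,\ m\equiv(-1)^ji\ (\mathrm{mod}\ q)\}.
\end{gather*}
Every point of $[0,1]$ is within $h_j^2$ of $S_{i,j}$. Define compact sets in $\R^d\times\R$ by
\[
\Gamma_i=\{((-1)^i\gamma(s),0):s\in[0,1]\}\cup\{((-1)^i\gamma(s),\pm h_j):j\ge1,\ s\in S_{i,j}\}.
\]

There are $K=q+d+2$ queues, written $w=(w^c,w^x,w^y,w^o)\in\R^{\Z_q}\times\R^d\times\R\times\R$. The queues $w^c$ act as a clock, $w^x$ stores a position on the arc, $w^y$ measures the noise, and $w^o$ normalizes the weights. For $i\in\Z_q$, $u\in[-\frac12,\frac12]^d$ and $p=(p^x,p^y)\in\Gamma_i$, define the rate vector $r(i,u,p)$ by
\begin{gather*}
r^{c,i}=2q,\qquad r^{c,i'}=0\ \ (i'\ne i),\qquad r^x=\one+u+p^x,\qquad r^y=2+p^y,\\
r^o=c_*-3\langle\one,u+p^x\rangle-p^y-\tfrac12|u|^2-\tfrac12|p|^2.
\end{gather*}
The constant $c_*$ is chosen so that always $r^o\ge2$. These vectors form a compact set $\mathcal S\subset\R_+^K$. Let
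\[
\RR=\{r\ge0:r\le r'\text{ for some }r'\in\operatorname{conv}\mathcal S\}.
\]
This set is compact, convex and coordinate-convex.

Let $\xi^k=\mathrm{Poisson}(\lambda_k)/\lambda_k$, where $\lambda_k=1/\lambda$ for the queue $y$ and $\lambda_k=\lambda$ for all other queues. The mean is $\mu=\one$. It is stable, because the average of $r(i,\one/2,0)$ over $i$ exceeds $\one$.

For $\delta>0$ let $\T_i$ be the open set defined by
\begin{gather*}
|w^x-3\one|<1/5,\qquad|w^y-1|<\delta,\qquad|w^o-1|<\delta,\\
|w^{c,i+m}-(q-m)|<(q-m)\delta\qquad(0\le m<q),
\end{gather*}
and let $\T=\bigcup_i\T_i$. For $\tau\in\{0,1\}$ let $Y_\tau\subset\T$ consist of the $q$ points, indexed by $i$, with
\[
w^{c,i+m}=q-m\ \ (0\le m<q),\qquad w^x=3\one+(-1)^i\gamma(\tau),\qquad w^y=w^o=1.
\]
The sets $Y_0$ and $Y_1$ are disjoint. Put $\tau_j=1$ for even $j$ and $\tau_j=0$ for odd $j$.

\begin{lem}\label{ratchet}
One can fix $\delta$ and $\lambda$, independently of the scheduler and of $H$, so that the following holds. For each $\rho>0$ there is $\sigma>0$ such that, for all large $j$, $L=N_j$ and $w\in\T$,
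\[
\PP\big(\dist(W_{L^2+1},Y_{\tau_j})>\rho\ \big|\ W_0=w\big)\le e^{-\sigma L}.
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{aD}. The scheduler projects onto the sets $\Gamma_i$ in turn. When $L=N_j$, the noise usually selects the layer at height $\pm h_j$, where successive projections move in the direction $(-1)^j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t3}]
Choose $\rho$ so that the closed $\rho$-neighborhoods $B_0,B_1$ of $Y_0,Y_1$ are disjoint subsets of $\T$. Let $\pi$ be the law of $\W^L$, where $L=N_j$ and $j$ is large. Stationarity and Lemma~\ref{ratchet} give $\pi(B_{\tau_j})\ge(1-e^{-\sigma L})\pi(\T)$. Hence
\[
\pi(\T\setminus B_{\tau_j})\le2e^{-\sigma L}\pi(B_{\tau_j}).
\]
Suppose that an LDP holds with rate function $J$. The set $\T\setminus B_\tau$ is open and contains $B_{1-\tau}$. Letting $j\to\infty$ through each parity, we obtain
\[
\inf_{B_0}J\ge\sigma+\inf_{B_1}J\qquad\text{and}\qquad\inf_{B_1}J\ge\sigma+\inf_{B_0}J.
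\]
But $J$ is finite, by the first part of Theorem~\ref{t2} and the uniqueness of rate functions. This is a contradiction.
\end{IEEEproof}

\section{Concluding Remarks}\label{s8}

With \emph{i.i.d.} increments, the stationary many-sources LDP holds for all planar regions, and for max-weight on all lattice polytopes. It does not hold for all convex regions.

Several cases are not decided here. We do not know the smallest $K$ for which the LDP can fail under Assumption~\ref{A3}; it is at least $3$. For $K\ge3$, WC on polytopes is covered only by Theorem~\ref{t1} and Theorem~\ref{t2}(c), and MW on non-lattice polytopes only by the latter. Arrivals that are dependent in time are treated only under WC and the load condition of Theorem~\ref{t1}. Proposition~\ref{p1} shows that formula \eqref{J1} cannot extend to all stable loads.

\appendices

\section{Proofs of Lemmas~\ref{basic}--\ref{window}}\label{aA}

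\begin{IEEEproof}[Proof of Lemma~\ref{basic}]
For $w\ge0$ we have $\max_{r\in\RR}\langle w,r\rangle\ge\underline C|w|_\infty$.

(a) Suppose that $p=\mathrm{Proj}_\RR(w)$ and $z=w-p\ne0$. Then $p$ maximizes $\langle z,\cdot\rangle$ over $\RR$, so $|z|_\infty|p|_1\ge\underline C|z|_\infty$. Thus a projection clears the system or removes at least $\underline C\ge\kappa$. Outside the box, $|w|_\infty\ge\underline C$, and $r=H(w)$ satisfies
\[
\underline C|w|_\infty\le\langle w,r\rangle\le\max\{|w|_\infty,\overline C\}\sum_k\min\{w^k,r^k\}.
\]
The last sum is the work removed, and it is therefore at least $\kappa$.

(b) Choose $\epsilon>0$ with $\mu+2\epsilon\one\in\RR$. For large $|w|$ both schedulers use $r=H(w)$, and $\langle w,r-\mu\rangle\ge2\epsilon|w|$. Hence, for large $|w|$,
\[
|F(w)+\mu|^2\le|w-r|^2+2\langle w,\mu\rangle+|\mu|^2\le|w|^2-4\epsilon|w|+O(1)\le(|w|-\epsilon)^2.
\]
The remaining $w$ are covered by $c_0$. The inequality passes to cluster values.

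(c) If $w\ne0$ and $r=H(w)$, some $k$ has $w^k>0$ and $r^k\ge\underline C/K$. Together with the first part of the proof of (a), this shows that each application of $F$ to a nonzero vector empties a nonempty queue or removes at least $\underline C/K$. Empty queues stay empty.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{steer}]
We first show that every $w$ can be approximated by continuity points $w'>w$ of $F$ with $F(w')$ arbitrarily close to $F(w)$. Under WC with $w$ in the box, take $w'=w+t\one$ with $t>0$ small. Otherwise take $w_m$ from \eqref{qc} and put $w'=(1+t)w_m$, with $t>0$ small and then $m$ large. This point is regular, exceeds $w$, and has $H(w')=H(w_m)$. Under WC it also lies outside the closed box. So it has the required properties.

Let $w_i=z_i+a_i$ along the given trajectory. Choose such points $w'_{n-1},\dots,w'_0$, in that order, with the additional requirement
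\[
F(w'_i)-F(w_i)<w'_{i+1}-w_{i+1}\qquad(i<n-1).
\]
Put $a'_0=w'_0-z_0$ and $a'_{i+1}=w'_{i+1}-F(w'_i)$. Then $a'_i>a_i\ge0$ for all $i$. The input $(z_0,a')$ has workloads $w'_i$, so $\Psi_n$ is continuous at it. Both $a'-a$ and $F(w'_{n-1})-z_n$ can be made arbitrarily small.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{window}]
Put $\Sigma_u=\sum_{i=1}^u(|a_{-i}|_1-\kappa)$ for $u\ge0$, and $\mathcal N_t=\{a:\sup_{u\ge t}\Sigma_u/u<0\}$. The functions $\Sigma_u/u$ are Lipschitz on $\D_\mu$, uniformly in $u\ge1$, and tend to $|\mu|_1-\kappa<0$. So the $\mathcal N_t$ are open and increase to $\D_\mu$.

For $a\in\mathcal N_t$, the sequence $\Sigma_u$ attains its maximum at some $s<t$. If $T\ge t$ and $Z_{1-T}=0$, iterating Lemma~\ref{basic}(a) gives
\[
|Z_{-s}|_1\le\max_{s\le u<T}(\Sigma_u-\Sigma_s)=0.
\]
Hence $G_T(a)=G_{s+1}(a)$ for all $T\ge t$.
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{stat} and~\ref{est}}\label{aB}

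\begin{IEEEproof}[Proof of Lemma~\ref{stat}]
By Lemma~\ref{basic}(b), $|W_{n+1}|\le\max\{c_0,|W_n|-\epsilon\}+|A_{n+1}-\mu|$. So every system started empty at or before time $n$ satisfies
\[
|W_n|\le\overline W_n:=c_0+\sup_{t\ge0}\Big\{\sum_{i=0}^t|A_{n-i}-\mu|-t\epsilon\Big\}.
\]
The centered logarithmic moment generating functions of the sources are $O(\theta^2)$ near $0$. Hence, for a small fixed $\theta>0$, we have $\EE e^{\theta L|A_0-\mu|}\le2^Ke^{\theta L\epsilon/2}$. For large $L$ and all $y\ge0$, Chernoff's bound gives
\begin{equation}\label{tail}
\PP(\overline W_0>c_0+\epsilon+y)\le e^{-\theta Ly}\sum_{t\ge1}\big(2^Ke^{-\theta L\epsilon/2}\big)^t\le e^{-\theta Ly}.
\end{equation}
Let $y_0=c_0+\epsilon+1$, and choose $m$ so that the $m$th iterate of $F$ vanishes on $\{|w|\le y_0\}$. The event
\[
\{\overline W_n\le y_0,\ A_{n+1}=\dots=A_{n+m}=0\}
\]
has positive probability. On it, every system started empty at or before time $n$ has $Z_{n+m}=0$. By ergodicity it occurs almost surely for arbitrarily negative $n$. Thus the values stabilize, and the limit $Z_n$ is a fixed measurable function of $(A_{n-1},A_{n-2},\dots)$. Exponential tightness follows from $|Z_0|\le\overline W_0$ and \eqref{tail}.
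\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{est}]
(a) Let $z\in M$, $y\in Y$ and $0<2\rho'<\min\{\rho,\rho_0\}$. Take a trajectory admissible for $Q_{\rho'}(z,y)$, of length $n$. Replace $(z_0,a_0)$ by $(z,a_0+z_0-z)$. This leaves the later states unchanged and adds at most $4c\rho'^2$ to the cost. The new input realizes $E_n^\rho(M,Y)$. By Lemma~\ref{steer}, an arbitrarily small change of the arrivals makes it an interior point of the set of inputs realizing this event. By \eqref{input} and the continuity of $\ell$,
\[
\sup_n\lo(E_n^\rho(M,Y))\ge-V(z)-Q_{\rho'}(z,y)-4c\rho'^2.
\]
Let $\rho'\downarrow0$ and optimize over $z,y$.

(b) Suppose that the left side exceeds $-v$, where $v<\infty$. For each $\rho$ there are then $n$ and a point $(z^\rho,a)$, in the closure of the set of inputs realizing $E_n^\rho(M,Y)$, at which \eqref{input} is less than $v$. Since $\ell$ is continuous, some trajectory realizing the event starts within $\rho$ of $z^\rho$ and costs less than $v-V(z^\rho)$. Along a sequence $\rho\downarrow0$, the points $z^\rho$ converge to some $z\in M$ and the endpoints converge to some $y\in Y$. For each $\rho'>0$, these trajectories are eventually admissible for $Q_{\rho'}(z,y)$. Lower semicontinuity of $V$ gives $V(z)+Q(z,y)\le v$.

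(c) The events decrease in $N$. Suppose that $\up(D_N^\rho)>-v$ for all $N$. Apply the upper bound for \eqref{input}, and take limits of trajectories realizing $D_N^\rho$. For each $N$ this gives $(z_i,a_i)_{i<N}$ such that
\begin{gather*}
z_{i+1}\in{}^{z_i+a_i}F,\qquad V(z_0)+\sum_i\ell(a_i)\le v,\\
\max\{\dist(z_i,\M),|a_i-\mu|\}\ge\rho\quad\text{for each }i.
\end{gather*}
The functions $V$ and $\ell$ are good, and $z_{i+1}\le z_i+a_i$. A diagonal argument therefore gives an infinite sequence with the same properties. In it $a_i\to\mu$, so $(z_i)$ is bounded by Lemma~\ref{basic}(b). A diagonal limit of its shifts is a mean orbit that stays at distance at least $\rho$ from $\M$. This contradicts the definition of $\M$.
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{sard} and~\ref{latt}}\label{aC}

\begin{IEEEproof}[Proof of Lemma~\ref{sard}]
A subset of $M$ of diameter $r<\rho_0$ has an image of diameter at most $c'r^2$. So sets of zero two-dimensional measure have null images. It remains to treat the Lebesgue density points of $M$ when $K=2$.

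Fix $n$ and a density point $x\in M$. For $y\in M$ close enough to $x$, each point dividing $[x,y]$ into $n$ equal parts is within $|x-y|/n$ of $M$. Summing along the resulting chain gives $|f(x)-f(y)|\le9c'|x-y|^2/n$. Thus $x$ is the center of a disc of radius $r\le1$ such that the part of $M$ in the concentric disc of radius $5r$ has an image of diameter at most $450c'r^2/n$.

By Vitali's covering lemma, a disjoint subfamily of these discs has fivefold enlargements that cover the density points. Over this subfamily, $\sum r^2$ is bounded independently of $n$. Let $n\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{latt}]
By \eqref{qc}, $H$ takes its values among the vertices of $\RR$. A vertex that is a maximizer at $w>0$ is the unique maximizer at points arbitrarily close to $w$. Hence
\begin{equation}\label{poly}
{}^wF=\{[w-r]^+:r\text{ is a vertex maximizing }\langle w,\cdot\rangle\}\qquad(w>0).
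\end{equation}

\emph{Step 1: a countable set of candidate values.}
For $I\subset\{1,\dots,K\}$, use the superscript $I$ for projection onto the coordinates in $I$. Let $\mathbb G_I$ be the closure of the group $\Z\mu^I+\Delta^I$ in $\R^I$. A closed subgroup of a Euclidean space is the direct sum of its identity component, which is a linear subspace, and a discrete subgroup of the orthogonal complement. Call this subspace $E_I$ and regard it as a subspace of $\R^K$, with $E_\emptyset=\{0\}$. Let $\mathcal B$ be the countable family of polytopes $E_I\cap[-1/j,1/j]^K$, $j\ge1$.

For $B\in\mathcal B$ and $N\ge1$, let $P(B,N)$ be the set of $z$ with the following property: $z+B\subset\R_+^K$, and from each point of $z+B$ some mean orbit returns to $z+B$ at a time in $\{1,\dots,N\}$. By \eqref{poly}, this set is defined by a first-order formula in linear inequalities. By Fourier--Motzkin elimination it is a finite union of convex sets.

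For $z\in P(B,N)$ put $m_B(z)=\min_{z+B}V$, which is finite by Lemma~\ref{flat}(a). Let $y,z\in P(B,N)$ with $|y-z|<\rho_0$, and let $x'$ minimize $V$ on $y+B$. From $x'+z-y$ there is a mean orbit, with subsequent points $x_1,\dots,x_n$, that ends in $z+B$. By Lemma~\ref{flat}(a),
\[
m_B(z)\le V(x_n)\le V(x_1)\le m_B(y)+c|y-z|^2.
\]
Subdividing segments shows that $m_B$ is constant on every convex subset of $P(B,N)$. Hence
\[
\mathcal V=\bigcup_{B\in\mathcal B,\ N\ge1}m_B(P(B,N))
\]
is countable. We show that it contains each $v\in V(\M)$.

\emph{Step 2: a minimal set at level $v$.}
Consider the sequences $(z_n,r_n)_{n\in\Z}$ in which $z_n\in\M$, $V(z_n)=v$, $r_n$ is a maximizing vertex at $z_n+\mu$, and $z_{n+1}=[z_n+\mu-r_n]^+$. By Lemma~\ref{flat}(b,c) they form a nonempty compact shift-invariant set. Let $\Omega$ be a minimal nonempty closed invariant subset. Every orbit of the shift in $\Omega$ is dense. By compactness, each nonempty relatively open subset of $\Omega$ is visited by every orbit with uniformly bounded gaps. Let $X$ be the compact set of values of $z_0$ on $\Omega$.

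Let $I$ be the set of $k$ such that $z_0^k+\mu^k\ge r_0^k$ throughout $\Omega$. For $k\notin I$, the open condition $z_n^k+\mu^k<r_n^k$ holds with bounded gaps, and it resets that coordinate to $0$. As there are finitely many vertices, the $k$th coordinate takes finitely many values on $X$.

In the other coordinates $z_{n+1}^I=z_n^I+\mu^I-r_n^I$, with $r_n^I\in\Delta^I$. Fix one sequence in $\Omega$. Its orbit is dense, and $X^I+\Delta^I$ is closed. Therefore
\begin{equation}\label{coset}
X^I\subset z_0^I+\mathbb G_I\subset X^I+\Delta^I.
\end{equation}

\emph{Step 3: $X$ contains a translate of some $B\in\mathcal B$.}
Since $X$ is bounded, Step~2 and the first inclusion in \eqref{coset} show that $X$ is a finite union of compact pieces lying in distinct translates of $E_I$. By the second inclusion, countably many translates of these pieces cover $E_I$. By Baire's theorem, one piece has an interior point $z^*$ relative to its translate of $E_I$. So there is $B\in\mathcal B$ such that $z^*+B$ is contained in $X$ and is a neighborhood of $z^*$ in $X$.

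Every orbit in $\Omega$ visits this neighborhood with uniformly bounded gaps, so $z^*\in P(B,N)$ for some $N$. Since $V=v$ on $X$, we conclude that $v=m_B(z^*)\in\mathcal V$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{ratchet}}\label{aD}

\begin{IEEEproof}
The constants $\delta,c_1,c_2,c_3$ below depend only on $d$, $q$ and $\alpha$. In particular they do not depend on $\lambda$.

\emph{Step 1: the scheduling decision.}
For $w\in\T_i$ put $x=w^x/w^o-3\one$ and $y=w^y/w^o-1$. Completing squares gives
\[
\frac{\langle w,r(i',u,p)\rangle}{w^o}=2q\,\frac{w^{c,i'}}{w^o}-\frac12|u-x|^2-\frac12|p-(x,y)|^2+g(w),
\]
where $g$ does not depend on $(i',u,p)$. Take $\delta$ small. Then $|(x,y)|\le1/4$, so the third term lies in $[-1/2,0]$. Also, the first term is larger by at least $1$ for $i'=i$ than for any other $i'$.

At regular points the maximizer belongs to $\mathcal S$, so $H$ takes all its values in $\mathcal S$ by \eqref{qc}. It follows that
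\[
H(w)=r(i,x,p),\qquad\text{where $p$ is a point of $\Gamma_i$ nearest to $(x,y)$.}
\]
The $x$-queues have capacities at most $1.6$ and workloads above $2.8$. So $w$ is outside the box, and MW and WC agree. The service empties the queues $y$, $o$ and $(c,i)$, and no $x$-queue.

Write $\nu_n=A_n-\one$. Suppose that $W_0\in\T_i$ and that $|\nu_n|\le\delta/2$ for $1\le n\le L^2+1$. Let $x_n,y_n,p_n$ be the above quantities in slot $n$, and put $e_n=W_n^x-W_n^x/W_n^o$. For small $\delta$, induction gives $W_n\in\T_{i+n}$ and
\begin{equation}\label{xrec}
W_{n+1}^x=3\one-p_n^x+e_n+\nu_{n+1}^x.
\end{equation}
For $n\ge1$ we have $W_n^o=1+\nu_n^o$ and $y_n=(\nu_n^y-\nu_n^o)/(1+\nu_n^o)$.

Define $s_n\in[0,1]$ by $p_n^x=(-1)^{i+n}\gamma(s_n)$. Put $\tilde x_n=(-1)^{i+n}x_n$ and $\eta_n=|(\nu_n^x,\nu_n^o)|$. Since $x_n=W_n^x-3\one-e_n$, equation \eqref{xrec} gives
\begin{equation}\label{near}
|\tilde x_n-\gamma(s_{n-1})|\le c_1(\eta_{n-1}+\eta_n)\qquad(n\ge2).
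\end{equation}

\emph{Step 2: a bound on every step.}
Let $L=N_j$ with $j\ge2$. The point $(p_n^x,0)$ also lies in $\Gamma_{i+n}$, so $|p_n^y|\le2|y_n|$. In particular $|p_n^y|\le h_j$ whenever $|y_n|<h_{j-1}/2$.

At height $p_n^y$, some available parameter is within $|p_n^y|^2$ of $s_{n-1}$. As $p_n$ is a nearest point, \eqref{near} gives
\[
\alpha|s_n-s_{n-1}|^{1/2}\le2c_1(\eta_{n-1}+\eta_n)+\beta|p_n^y|.
\]
Using $Lh_j^2=q$, we obtain for $n\ge2$
\begin{equation}\label{crude}
L|s_n-s_{n-1}|\le X_n:=c_2\Big(1+L\eta_{n-1}^2+L\eta_n^2+Ly_n^2\,1_{\{|y_n|\ge h_{j-1}/2\}}\Big).
\end{equation}

\emph{Step 3: the typical step.}
Call slot $n\ge1$ \emph{good} if $c_1\eta_n\le\beta/(8\sqrt L)$ and $h_j\le|y_n|<h_{j-1}/2$. This depends only on $\nu_n$.

Suppose that slots $n-1$ and $n$ are good. Then $|\tilde x_n-\gamma(s_{n-1})|\le\beta/(4\sqrt L)\le\beta h_j$. So some point of $\Gamma_{i+n}$ at height $\pm h_j$ has squared distance at most $4\beta^2h_j^2+(|y_n|-h_j)^2$ from $(x_n,y_n)$. Every point of smaller absolute height has squared distance at least
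\[
(|y_n|-h_j/2)^2\ge h_j^2/4+(|y_n|-h_j)^2,
\]
and larger heights are excluded by Step~2. Since $4\beta^2<1/4$, we get $|p_n^y|=h_j$. Thus $s_n$ minimizes $|\gamma(s)-\tilde x_n|$ over $S_{i+n,j}$.

For $n\ge3$ let $\mathcal E_n$ be the event that slots $n-2,n-1,n$ are good. On $\mathcal E_n$ we have $s_{n-1}\in S_{i+n-1,j}$. Unless $s_{n-1}=\tau_j$, the point $s'=s_{n-1}+(-1)^j/L$ belongs to $S_{i+n,j}$, and $|\gamma(s')-\tilde x_n|\le5\beta/(4\sqrt L)$. Every other $s\in S_{i+n,j}$ has $|s-s_{n-1}|\ge(q-1)/L$, and so $|\gamma(s)-\tilde x_n|\ge7\beta/(4\sqrt L)$. Hence $s_n=s'$. In the exceptional case $s_{n-1}=\tau_j$ we use \eqref{crude}, noting that $X_n\le c_3$ on $\mathcal E_n$.

Put $U_n=L|s_n-\tau_j|$. Let $\chi_n=1$ on $\mathcal E_n$ and $\chi_n=-X_n$ otherwise. We have shown that
\begin{equation}\label{lind}
U_n\le\max\{c_3,U_{n-1}-\chi_n\}\quad(n\ge3),\qquad U_2\le L.
\end{equation}
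The variable $\chi_n$ is a function of $(\nu_{n-2},\nu_{n-1},\nu_n)$ alone.

\emph{Step 4: the probability estimate.}
Let $\PP^*$ be the law under which the $\nu_n$ are independent, each conditioned on $|\nu_n|\le\delta/2$. For fixed $\lambda$, Chernoff's bound gives
\[
\PP^*(\sqrt L|\nu_n|>t)\le c_\lambda e^{-t^2/c_\lambda}\qquad(t\ge0),
\]
uniformly in large $L$. By the central limit theorem, $\sqrt L\nu_n$ converges in law, and with all moments, to a centered Gaussian vector. Its $y$-coordinate has variance $\lambda$, and its other coordinates have variance $1/\lambda$.

Now $\sqrt Lh_j=\sqrt q$ and $\sqrt Lh_{j-1}\to\infty$. Therefore $\limsup_j\PP^*(\mathcal E_n^c)$ tends to $0$ as $\lambda\to\infty$, while $\limsup_j\EE^*X_n^2$ is bounded over $\lambda\ge1$. By the Cauchy--Schwarz inequality we can fix $\lambda$ so that $\EE^*\chi_n\ge1/2$ for all large $j$.

The variable $|\chi_n|$ is at most a constant multiple of $1+L|\nu_{n-1}|^2+L|\nu_n|^2$. So it has an exponential moment that is bounded uniformly in large $j$. Taylor's formula then gives $\theta>0$ and $0<\zeta<1$ such that $\EE^*e^{-3\theta\chi_n}\le\zeta^3$ for all large $j$. The $\chi_n$ in each residue class modulo $3$ are independent. By H\"older's inequality, any $t$ consecutive terms satisfy $\EE^*\exp(-\theta\sum\chi_n)\le\zeta^t$. Iterating \eqref{lind} and applying Chernoff's bound, we get for every $\varepsilon>0$
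\[
\PP^*(|s_{L^2}-\tau_j|>\varepsilon)\le\frac{e^{\theta(c_3-\varepsilon L)}}{1-\zeta}+e^{\theta L}\zeta^{L^2-2}.
\]
This is exponentially small in $L$, uniformly in $W_0\in\T$.

Under $\PP$, the probability that $|\nu_n|>\delta/2$ for some $1\le n\le L^2+1$ is exponentially small. So is the probability that $|\nu_n|>\varepsilon$ in one of the last $q$ of these slots. Outside the three exceptional events, each clock queue at time $L^2+1$ holds the sum of at most $q$ of its most recent arrivals. Together with \eqref{xrec}, this places $W_{L^2+1}$ within $O(\sqrt\varepsilon)$ of $Y_{\tau_j}$. Choosing $\varepsilon$ small in terms of $\rho$ completes the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{SJK} V.~G. Subramanian, T.~Javidi and S.~Kittipiyakul, ``Many-sources large deviations for max-weight scheduling,'' arXiv:0902.4569, 2009.
\bibitem{Wis} D.~J. Wischik, ``Sample path large deviations for queues with many inputs,'' \emph{Ann. Appl. Probab.}, vol.~11, 2001.
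\bibitem{Sub} V.~G. Subramanian, ``Large deviations of max-weight scheduling policies on convex rate regions,'' \emph{Math. Oper. Res.}, vol.~35, pp.~881--910, 2010.
\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd~ed. Springer, 2012.
\bibitem{Kif} Y.~Kifer, ``A discrete-time version of the Wentzell--Freidlin theory,'' \emph{Ann. Probab.}, vol.~18, 1990.
\bibitem{Puh} A.~A. Puhalskii, ``Large deviation limits of invariant measures,'' arXiv:2006.16456, 2020.
\bibitem{Mat} J.~N. Mather, ``Total disconnectedness of the quotient Aubry set in low dimensions,'' \emph{Comm. Pure Appl. Math.}, vol.~56, 2003.
\bibitem{FFR} A.~Fathi, A.~Figalli and L.~Rifford, ``On the Hausdorff dimension of the Mather quotient,'' \emph{Comm. Pure Appl. Math.}, vol.~62, pp.~445--500, 2009.
\bibitem{Whi} H.~Whitney, ``A function not constant on a connected set of critical points,'' \emph{Duke Math. J.}, vol.~1, pp.~514--517, 1935.
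\bibitem{Rei} P.~Reimann, ``Brownian motors: noisy transport far from equilibrium,'' \emph{Phys. Rep.}, vol.~361, 2002.
\bibitem{MNT} H.~Mitake, P.~Ni and H.~V. Tran, ``Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations,'' arXiv:2609.24009, 2026.
\bibitem{TE} L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Automat. Control}, vol.~37, 1992.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd~ed. Springer, 1998.
\bibitem{Ass} P.~Assouad, ``Plongements lipschitziens dans $\R^n$,'' \emph{Bull. Soc. Math. France}, vol.~111, pp.~429--448, 1983.
\end{thebibliography}

\end{document}
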